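\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}

\title[Sharp Plancherel--P\'olya and Bernstein Inequalities]
{Sharp Plancherel--P\'olya and Bernstein Inequalities on Siegel CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

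\begin{document}

\begin{abstract}
We extend the Plancherel--P\'olya and Bernstein inequalities of Calzi and Peloso to derivatives of arbitrary order $k$ in a complex tangential direction, and determine the best constant, up to a bounded factor, for every $p\in(0,\infty]$ with $p\ne6$. In the Bernstein inequality this constant is comparable to the $L^2$ one for $2\le p<6$. It is larger by a factor of order $k^{1/(2p)-1/4}$ for $p<2$, and of order $k^{1/4-3/(2p)}$ for $p>6$. At $p=6$ we prove a restricted weak type estimate with no loss, and a strong estimate with a logarithmic loss.
\end{abstract}
\maketitle

\section*{Introduction}

Take $\kappa>0$ and $p\in(0,\infty]$, and let $f$ be an entire function on $\C$, of exponential type at most $\kappa$, which belongs to $L^p(\R)$. Write $f_y=f(\,\cdot+iy)$. The Plancherel--P\'olya inequality $\|f_y\|_p\le e^{\kappa|y|}\|f_0\|_p$ and the Bernstein inequality $\|f'_0\|_p\le\kappa\|f_0\|_p$ (cf.~\cite{RS} for $p<1$) combine into
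\[
\|f^{(k)}_y\|_p\le\max_{|\lambda|\le\kappa}\big(|\lambda|^ke^{-\lambda y}\big)\|f_0\|_p .
\]
Thus the constant which Plancherel's formula gives for $p=2$ serves for all $p$.

Calzi and Peloso~\cite{CP} introduced Bernstein spaces on Siegel CR manifolds, extending a definition given in~\cite{MPS} for the Heisenberg group; see also~\cite{CP2}. They proved the Plancherel--P\'olya inequality for all $p$ and, for $p\ge1$, the Bernstein inequality in the directions transversal to the complex tangent space. In the complex tangential directions they obtained an inequality for $p=2$ only, and asked whether it has an analogue for $p\neq2$ (cf.\ the comments following~\cite[Proposition 4.1]{CP}). These derivatives do not preserve CR functions, so that a first order estimate cannot be iterated.

We answer this question for derivatives along one direction, and along mutually orthogonal directions. In contrast with the classical case, the $L^2$ constant fails for every $p\ne2$. It remains correct up to a factor independent of the order of the derivative if $2\le p<6$, but not if $p<2$ or $p>6$. The question is related to the Landau levels of a constant magnetic field. In that context, $L^2$ Bernstein inequalities are proved in~\cite{PT}, and $L^2\to L^p$ bounds for spectral projectors in~\cite{KR,BF}. We know of no previous determination of the $L^p\to L^p$ constants considered here.

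The exponent $6$ is that of the decoupling theorem for the parabola~\cite{BD}, whose variable coefficient versions (cf., e.g.,~\cite{BHS}) lose a small power of the scale. Our main tool, Proposition~\ref{prop:level}, is a variable coefficient analogue, without loss, of a superlevel set estimate of Fu, Guth, and Maldague~\cite{FGM}. For the parabola itself, Du~\cite{Du} recently proved decoupling without loss for $p<6$ by means of a weak type bound; see also~\cite{Log} for $p=6$. These results do not cover our situation, and we give a direct proof. It rests on the high--low method of~\cite{GSW,GMW}, which we need at one scale only, on Fefferman's $L^4$ orthogonality~\cite{Fef}, and on the broad--narrow argument of~\cite{BG}.

\section{Statement of the Main Results}

We use the notation of~\cite{CP}. Let $E$ be a complex hilbertian space of dimension $n\ge1$, $F$ a real hilbertian space of dimension $m$, and $\Phi\colon E\times E\to F_\C$ a hermitian map, with $\Phi(\zeta)=\Phi(\zeta,\zeta)$. We assume that the cone
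\[
\Lambda_+=\{\lambda\in F'\colon\la\lambda,\Phi(\zeta)\ra>0\text{ for all }\zeta\ne0\}
\]
is not empty. The \emph{Siegel CR manifold} $\Nc$ is $E\times F$, with Lebesgue measure. Its group law and its action on $E\times F_\C$ are
\begin{align*}
(\zeta,x)(\zeta',x')&=(\zeta+\zeta',x+x'+2\Im\Phi(\zeta,\zeta')),\\
(\zeta,x)\cdot(\zeta',z')&=(\zeta+\zeta',z'+x+i\Phi(\zeta)+2i\Phi(\zeta',\zeta)).
\end{align*}
For $v\in E$, let $Z_v$ be the left-invariant vector field equal to $\frac12(\partial_v-i\partial_{iv})$ at the origin. For $h\in F$ and a function $f$ on $E\times F_\C$, set $f_h(\zeta,x)=f(\zeta,x+i\Phi(\zeta)+ih)$. The elements of $F'$ are extended $\C$-linearly to $F_\C$.

Throughout, $K$ is a compact convex subset of $\overline{\Lambda_+}$ with non-empty interior, and $H_K(h)=\max_{\lambda\in K}\la-\lambda,h\ra$. By~\cite[Theorem 1.10]{CP}, this assumption on $K$ is no essential restriction. The \emph{Bernstein space} $\Bc^p_K(\Nc)$ consists of the entire functions $f$ on $E\times F_\C$ such that $f_0\in L^p(\Nc)$ and, for every $\eps>0$,
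\[
|f_h(\zeta,x)|\le C_\eps e^{C_\eps(|\zeta|^2+|x|)+H_K(h)+\eps|h|}.
\]
By~\cite[Theorems 1.7 and 3.2]{CP}, if $p\in(0,\infty]$ and $f\in\Bc^p_K(\Nc)$, then $f\in\Bc^\infty_K(\Nc)$ and
\begin{equation}\label{eq:PP}
\|f_h\|_p\le e^{H_K(h)}\|f_0\|_p .
\end{equation}
If $p\ge1$ and $y\in F$, then $\partial_yf\in\Bc^p_K(\Nc)$ and
\begin{equation}\label{eq:Bern}
\|\partial_yf_0\|_p\le\max_{\lambda\in K}|\la\lambda,y\ra|\,\|f_0\|_p
\end{equation}
by~\cite[Theorems 1.10 and 1.13]{CP}, the latter applied to the convex hull of $K\cup(-K)$.

\begin{deff}
Take $v\in E\setminus\{0\}$, $h\in F$, and an integer $k\ge1$. Denote by $B_p$ the least constant such that
\[
\|Z_v^kf_h\|_p\le B_p\|f_0\|_p\qquad\text{for every }f\in\Bc^p_K(\Nc).
\]
In addition, set
\[
a_v(\lambda)=2\la\lambda,\Phi(v)\ra,\qquad
M_\lambda=\sqrt{k!\,a_v(\lambda)^k}\,e^{-\la\lambda,h\ra},\qquad
M=\max_{\lambda\in K}M_\lambda,
\]
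and
\[
\sigma(p)=\max\Big(\frac1{2p}-\frac14,\ 0,\ \frac14-\frac3{2p}\Big).
\]
\end{deff}

For $k=0$ one would get $M=e^{H_K(h)}$, the constant in~\eqref{eq:PP}. For $h=0$, $M$ is the constant in~\cite[Proposition 4.1]{CP}. Notice that $\sigma(p)=0$ exactly when $p\in[2,6]$.

\begin{teo}[Plancherel--P\'olya--Bernstein Inequality]\label{teo:1}
Take $p\in(0,\infty]$, and assume that $h=0$ if $p<1$. Then the following hold, with constants $C_p$ depending only on $p$:
\begin{enumerate}
\item if $p\ne6$, then
\[
C_p^{-1}k^{\sigma(p)}M\le B_p\le C_pk^{\sigma(p)}M;
\]
\item $B_6\le C_6\log(1+k)M$ and, for every $f\in\Bc^2_K(\Nc)$,
\[
\|Z_v^kf_h\|_{L^{6,\infty}}\le C_6M\|f_0\|_2^{1/3}\|f_0\|_\infty^{2/3};
\]
\item $B_2=M$, $B_\infty=\sqrt{k!(e/k)^k}\,M$, and $B_p>M$ whenever $p\ne2$.
\end{enumerate}
\end{teo}

When $p<1$ and $h\ne0$, the shape of $K$ enters through one more quantity. Define
\[
\Psi(r)=k!\,r^{-k}e^{H_K(h-r^2\Phi(v))}\quad(r>0),\qquad
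\delta=\int_{\{\Psi\le e\min\Psi\}}\frac{dr}r .
\]

\begin{teo}\label{teo:2}
Take $p\in(0,1)$ and $h\in F$. Then
\[
C_{p,n}^{-1}\,\delta^{1-1/p}k^{1/4}M\le B_p\le C_p\,\delta^{1-1/p}k^{1/4}M .
\]
\end{teo}

We now pass to mixed derivatives.

\begin{cor}\label{cor:1}
Take $p\in[1,\infty]\setminus\{6\}$ and $h\in F$. Then the following hold:
\begin{enumerate}
\item if $|\cdot|_K$ is a hilbertian norm on $E$ with $a_v(\lambda)\le|v|_K^2$ for all $v\in E$ and $\lambda\in K$, then
\begin{multline*}
\|Z_{v_1}\cdots Z_{v_k}\partial_{y_1}\cdots\partial_{y_l}f_h\|_p\\
\le C_pk^{\sigma(p)}\sqrt{k!}\,\prod_{i=1}^k|v_i|_K\prod_{j=1}^l\max_{\lambda\in K}|\la\lambda,y_j\ra|\;e^{H_K(h)}\|f_0\|_p
\end{multline*}
for all $k\ge1$, $l\ge0$, $v_i\in E$, $y_j\in F$, and $f\in\Bc^p_K(\Nc)$;
\item if $v_1,\dots,v_d\ne0$, $\Phi(v_i,v_j)=0$ for $i\ne j$, and $k_1,\dots,k_d\ge1$, then the norm of $f\mapsto Z_{v_1}^{k_1}\cdots Z_{v_d}^{k_d}f_h$ from $\Bc^p_K(\Nc)$ into $L^p(\Nc)$ is comparable, with constants depending only on $p$ and $d$, to
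\[
\max_{\lambda\in K}\ e^{-\la\lambda,h\ra}\prod_{i=1}^dk_i^{\sigma(p)}\sqrt{k_i!\,a_{v_i}(\lambda)^{k_i}} .
\]
\end{enumerate}
\end{cor}

On the Heisenberg groups, (2) covers all monomials in the standard fields $Z_1,\dots,Z_n$. Two questions are left open. We do not know whether the logarithm at $p=6$ can be removed. Furthermore, for $n\ge2$, we do not determine the best constant for each individual product of oblique directions.

Section~\ref{sec:2} contains Cauchy's formula and the choice of the optimal radius. In Section~\ref{sec:3} we prove the superlevel set estimate, and in Section~\ref{sec:4} we use it to gain a power of $k$ in Cauchy's estimates on the Heisenberg group. The upper bounds in the above statements are proved in Section~\ref{sec:5}, and the lower bounds in Section~\ref{sec:6}.

\section{Cauchy's Formula on Siegel CR Manifolds}\label{sec:2}

\subsection{Circular Means}
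For $g\in\Nc$ and $\zeta\in\C$, the definition of the action gives
\begin{equation}\label{eq:disc}
f(g\cdot(\zeta v,ih))=f_{h-|\zeta|^2\Phi(v)}(g(\zeta v,0)).
\end{equation}

\begin{lem}\label{lem:cauchy}
If $f$ is entire, $k\ge0$, and $r>0$, then
\[
Z_v^kf_h(g)=\frac{k!}{2\pi r^k}\int_0^{2\pi}f_{h-r^2\Phi(v)}(g(re^{i\theta}v,0))e^{-ik\theta}\,d\theta .
\]
\end{lem}

\begin{proof}
By left invariance we may take $g=(0,0)$. Since $(\zeta v,0)=\exp(\zeta Z_v+\overline{\zeta Z_v})$, the left-hand side is the derivative $\partial_\zeta^k$ at $0$ of $f(\zeta v,ih+i|\zeta|^2\Phi(v))$. The term $|\zeta|^2$ does not affect this derivative. Now apply Cauchy's formula to $f(\zeta v,ih)$ and use~\eqref{eq:disc}.
\end{proof}

\subsection{The Optimal Radius}
Choose $\lambda_0\in K$ with $M_{\lambda_0}=M$, and define
\[
r_0^2=\frac k{a_v(\lambda_0)},\qquad
\alpha(\lambda)=r_0^2\la\lambda-\lambda_0,\Phi(v)\ra,\qquad
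\gamma(\lambda)=\la\lambda-\lambda_0,h\ra-\alpha(\lambda).
\]

\begin{lem}\label{lem:radius}
We have $\gamma\ge0$ on $K$, and
\[
\min\Psi=\Psi(r_0)=\sqrt{k!(e/k)^k}\,M\asymp k^{1/4}M.
\]
In addition, $\delta\lesssim k^{-1/2}$, and $\delta\asymp k^{-1/2}$ if $h=0$.
\end{lem}

\begin{proof}
The derivative of $\log M_\lambda$ at $\lambda_0$ in the direction $\lambda-\lambda_0$ is $-\gamma(\lambda)$, whence the first assertion. It follows that $H_K(h-r_0^2\Phi(v))=k/2-\la\lambda_0,h\ra$, which gives the value of $\Psi(r_0)$. Moreover,
\begin{equation}\label{eq:Psi}
\log\frac{\Psi(r_0e^s)}{\Psi(r_0)}=\frac k2(e^{2s}-1-2s)+\max_K\big[(e^{2s}-1)\alpha-\gamma\big].
\end{equation}
The maximum is non-negative, as $\lambda_0$ shows. It vanishes if $h=0$, since then $\alpha=-\gamma\le0$. The remaining assertions follow.
\end{proof}

Since $a_v\ge0$ on $K$, the function $\log\Psi(e^s)$ is a maximum of convex functions of $s$. Hence $\{\Psi\le e\min\Psi\}$ is an interval.

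\section{A Superlevel Set Estimate}\label{sec:3}

Let $\omega,b,c$ be smooth real functions on $\R^2$ whose $C^{10}$ norms on $[-3,3]^2$ are at most $C_0$, and assume that $|\partial_2^2\omega|\ge1/C_0$ on this square. In this section, implicit constants depend only on $C_0$. Take $N\ge1$ and $J=\Z\cap[0,N]$. For $j\in J$, set
\[
\omega_j(x)=N\omega(x/N,j/N),\qquad b_j(x)=b(x/N,j/N),\qquad c_j(x)=c(x/N,j/N).
\]
On $\R^3$, with coordinates $(x,y,t)$, consider the commuting operators
\[
D_{j,1}=N(\partial_x-i\omega_j+b_jD_{j,2}+c_jD_{j,3}),\qquad D_{j,2}=\partial_y-ij,\qquad D_{j,3}=\partial_t,
\]
and define the function $[u]_{j,d}=\sum_{|\mathbf a|\le d}|D_j^{\mathbf a}u|$.

\begin{prop}\label{prop:level}
For $j\in J$, let $u_j$ be a smooth function supported in $\{|x|\le2N\}$, with $[u_j]_{j,5}\le1$. For $I\subseteq J$, set $u_I=\sum_{j\in I}u_j$ and $\Ec(I)=\sum_{j\in I}\|[u_j]_{j,5}\|_2^2$. Then, for every $\beta>0$,
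\[
\beta^6|\{|u_J|>\beta\}|\lesssim N^2\Ec(J).
\]
\end{prop}

We may assume that $\Ec(J)<\infty$. We shall use the following remark repeatedly. Let $(\xi_l)$ be a finite family in $\R^d$, $d\in\{1,2\}$, with at most $\mu$ members in each unit cube. Then $\sum_l(1+|\xi-\xi_l|)^{-2d}\lesssim\mu$, so that Plancherel's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:orth}
\Big\|\sum_le^{i\xi_l\cdot z}\phi_l\Big\|_{L^2(\R^d)}^2\lesssim\mu\sum_l\|\phi_l\|_{W^{d,2}(\R^d)}^2 .
\end{equation}
Applying this in the variable $y$, we get
\begin{equation}\label{eq:L2}
\|u_I\|_2^2\lesssim\Ec(I).
\end{equation}
By an interval we mean a set of consecutive elements of $J$.

\begin{lem}\label{lem:high}
Let $\Pc$ be a partition of a set $I\subseteq J$ into intervals with at most $\ell$ elements. For $j\in I$, let $v_j$ be smooth and supported in $\{|x|\le2N\}$, with $[v_j]_{j,3}\le1$ and $[v_j]_{j,3}\in L^2$. Then
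\[
\sum_{P\in\Pc}\Big|\sum_{j\in P}v_j\Big|^2=G_0+G_1,\quad\text{with}\quad
\|G_0\|_\infty\lesssim\#I,\quad\|G_1\|_2^2\lesssim\ell\sum_{j\in I}\|[v_j]_{j,3}\|_2^2 .
\]
\end{lem}

\begin{proof}
\textsc{Step I.} If $\nu\neq0$ and $j,j+\nu$ belong to the same $P\in\Pc$, set
\[
W_{j,\nu}=e^{-i\nu y}v_{j+\nu}\overline{v_j},\qquad
\Lc_{j,\nu}=\frac N{|\nu|}\big(\partial_x-i(\omega_{j+\nu}-\omega_j)+b_j\partial_y+c_j\partial_t\big).
\]
The sums over $j$ and $\nu$ below run over these pairs. On $W_{j,\nu}$, the operators $\partial_y$ and $\partial_t$ act by Leibniz's rule, as $D_{\cdot,2}$ and $D_{\cdot,3}$ on the factors $v_{j+\nu}$ and $v_j$. Likewise, $\Lc_{j,\nu}$ acts on $v_j$ as $|\nu|^{-1}D_{j,1}$, and on $v_{j+\nu}$ as
\[
\frac1{|\nu|}D_{j+\nu,1}+\frac N{|\nu|}(b_j-b_{j+\nu})D_{j+\nu,2}+\frac N{|\nu|}(c_j-c_{j+\nu})D_{j+\nu,3}.
\]
These coefficients and their derivatives with respect to $x/N$ are bounded. Therefore,
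\begin{equation}\label{eq:W}
|\nabla^2_{y,t}W_{j,\nu}|\lesssim1,\qquad
|\Lc_{j,\nu}^a\partial_y^{a'}W_{j,\nu}|\lesssim[v_j]_{j,3}\quad(a\le2,\ a'\le1).
\end{equation}

Fix an even $\chi\in C_c^\infty(\R^2)$, supported in the unit disc, with $\chi(0)=1$. Let $\Pi_\nu$ be the Fourier multiplier in $(y,t)$ with symbol $\chi(\,\cdot\,/(\eps|\nu|))$, where $\eps=\eps(C_0)>0$ is chosen below. Define
\[
V_\nu=\sum_j\Pi_\nu W_{j,\nu},\qquad G_1=\sum_{0<|\nu|<\ell}e^{i\nu y}V_\nu ,
\]
and let $G_0$ be the remainder. The kernel of $\Pi_\nu$ has integral $1$ and vanishing first moments, so that $|W_{j,\nu}-\Pi_\nu W_{j,\nu}|\lesssim\nu^{-2}$ by~\eqref{eq:W}. Adding the diagonal terms $|v_j|^2$, we get $|G_0|\lesssim\#I$. By~\eqref{eq:orth}, it remains to show that, for each $\nu\ne0$,
\begin{equation}\label{eq:V}
\|\partial_y^{a'}V_\nu\|_2^2\lesssim\sum_j\|[v_j]_{j,3}\|_2^2\qquad(a'=0,1).
\end{equation}

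\textsc{Step II.} Let $w_j(x)$ be the Fourier transform of $\partial_y^{a'}W_{j,\nu}$ in $(y,t)$, evaluated at a point $(\eta,\theta)$ with $|(\eta,\theta)|\le\eps|\nu|$. The operator $\Lc_{j,\nu}$ becomes
\[
\widehat\Lc_j=\frac N{|\nu|}(\partial_x-ip_j),\qquad p_j=\omega_{j+\nu}-\omega_j-\eta b_j-\theta c_j .
\]
Regard $j$ as a real variable. Since $|\partial_2^2\omega|\ge1/C_0$, we have $|\partial_jp_j|\gtrsim|\nu|/N$ if $\eps$ is small. Hence, for $j\ne j'$, the difference $q=p_j-p_{j'}$ satisfies
\[
|q|\gtrsim\frac{|\nu|}N|j-j'|,\qquad|q'|\lesssim\frac{|q|}N,\qquad|q''|\lesssim\frac{|q|}{N^2}
\]
on $[-2N,2N]$. Write $w_j=e^{i\int_0^xp_j}\widetilde w_j$, so that $|\widetilde w_j^{(a)}|=(|\nu|/N)^a|\widehat\Lc_j^aw_j|$. Two integrations by parts against $e^{i\int_0^xq}$ give
\[
\Big|\int w_j\overline{w_{j'}}\,dx\Big|\lesssim\frac{n_jn_{j'}}{1+|j-j'|^2},\qquad n_j=\sum_{a\le2}\|\widehat\Lc_j^aw_j\|_{L^2(\R)} .
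\]
Thus $\|\sum_jw_j\|_2^2\lesssim\sum_jn_j^2$. Integrating in $(\eta,\theta)$ and using Plancherel's formula and~\eqref{eq:W}, we obtain~\eqref{eq:V}.
\end{proof}

\begin{lem}\label{lem:bil}
Under the hypotheses of Proposition~\ref{prop:level}, let $I_1,I_2$ be non-empty intervals with at most $L$ elements and at distance at least $L$. Then the set $\mathcal U=\{|u_{I_1}|>\beta,\ |u_{I_2}|>\beta\}$ satisfies
\[
\beta^6|\mathcal U|\lesssim NL\,\Ec(I_1\cup I_2).
\]
\end{lem}

\begin{proof}
Write $\Ec=\Ec(I_1\cup I_2)$. We have $L\le N$, and we may assume that $\beta\le L$. Set
\[
\ell=\lceil C_1L^2/\beta^2\rceil,
\]
with a large constant $C_1$ to be chosen. If $\ell>L$, then $\beta^2\lesssim L$, and the assertion follows from~\eqref{eq:L2} and Chebyshev's inequality. Assume then that $\ell\le L$.

\textsc{Step I.} Divide each of $I_1,I_2$ into consecutive intervals $P$ with $\ell$ elements, the last one being possibly shorter. Set $j_P=\min P$ and
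\[
\nabla_P=\ell^{-1}(\partial_x-i\omega_{j_P},\ \partial_y-ij_P),\qquad
G=\sum_{|\mathbf a|\le2}\sum_P|\nabla_P^{\mathbf a}u_P|^2 .
\]
For $j\in P$, the components of $\nabla_P$ are
\[
\ell^{-1}\big(N^{-1}D_{j,1}-b_jD_{j,2}-c_jD_{j,3}+i(\omega_j-\omega_{j_P})\big),\qquad
\ell^{-1}\big(D_{j,2}+i(j-j_P)\big).
\]
Since $|j-j_P|\le\ell$, their coefficients have bounded derivatives with respect to $x/N$ up to order $5$. Hence $[\nabla_P^{\mathbf a}u_j]_{j,3}\lesssim[u_j]_{j,5}$ for $|\mathbf a|\le2$, and Lemma~\ref{lem:high} gives
\begin{equation}\label{eq:G}
G=G_0+G_1,\qquad\|G_0\|_\infty\lesssim L,\qquad\|G_1\|_2^2\lesssim\ell\,\Ec .
\end{equation}

\textsc{Step II.} Fix $t$ and tile the $(x,y)$-plane with squares of side $1/\ell$. Let $Q$ be one of them, with centre $(x_0,y_0)$, such that $Q\times\{t\}$ meets $\mathcal U$. Denote by $G_Q$ the mean of $G(\,\cdot\,,t)$ on $Q$. For $z\in Q_0=[-\frac12,\frac12]^2$, set
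\[
\xi_P=\ell^{-1}(\omega_{j_P}(x_0),j_P),\qquad
\phi_P(z)=e^{-i\xi_P\cdot z}u_P((x_0,y_0)+z/\ell,t).
\]
As $|\omega'_{j_P}|\lesssim1$, we have $\sum_P\|\phi_P\|^2_{W^{2,2}(Q_0)}\lesssim G_Q$. By the Sobolev embedding and the Cauchy--Schwarz inequality, $\beta^2\lesssim(L/\ell)G_Q$, so that $G_Q\gtrsim C_1L$. The constants here and in~\eqref{eq:G} do not depend on $C_1$. We may therefore fix $C_1$ so that $G_Q\ge2\|G_0\|_\infty$, and then
\begin{equation}\label{eq:high}
|Q|\,G_Q^2\le4\int_Q|G_1(x,y,t)|^2\,dx\,dy .
\end{equation}

\textsc{Step III.} We claim that each unit square contains $\xi_{P_1}+\xi_{P_2}$ for $O(N/L)$ pairs $P_1\subseteq I_1$, $P_2\subseteq I_2$. Take two such pairs, and let $d_1,d_2$ be the differences of the corresponding $j_{P_1}$ and $j_{P_2}$. By the mean value theorem,
\[
d_1+d_2=O(\ell),\qquad s_1d_1+s_2d_2=O(\ell),
\]
where $s_1,s_2$ are values of $\partial_2\omega(x_0/N,\,\cdot\,)$ at points at distance at least $L/N$. Hence $|d_1|\lesssim\ell N/L$. This leaves $O(N/L)$ choices for $P_1$, and then $O(1)$ choices for $P_2$, as claimed.

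Now, $W^{2,2}(Q_0)$ is an algebra and admits a bounded extension operator into $W^{2,2}(\R^2)$. Therefore~\eqref{eq:orth} and~\eqref{eq:high} give
\[
\int_Q|u_{I_1}u_{I_2}|^2\,dx\,dy\lesssim\frac NL|Q|\,G_Q^2\lesssim\frac NL\int_Q|G_1|^2\,dx\,dy .
\]
Summing over $Q$ and integrating in $t$, we get $\beta^4|\mathcal U|\lesssim(N/L)\ell\,\Ec\lesssim NL\beta^{-2}\Ec$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Set $A=6^7$, and let $d$ be the least integer with $A^d>N$. For $0\le i\le d$, call the non-empty sets $J\cap[qA^{d-i},(q+1)A^{d-i})$, $q\in\Z$, the intervals of generation $i$. At a point where $|u_J|>\beta$, choose an interval $I$ of maximal generation $i$ such that $|u_I|>6^{-i}\beta$.

The points with $i=d$ form a set of measure at most $6^{6d}\beta^{-6}\sum_j\|u_j\|_6^6\lesssim N\beta^{-6}\Ec(J)$.

If $i<d$, every child $I'$ of $I$ satisfies $|u_{I'}|\le6^{-i-1}\beta$. The children with $|u_{I'}|\le6^{-i}\beta/(2A)$ contribute at most $6^{-i}\beta/2$ in total. Hence there are at least four other children, and two of them are at distance at least $L=A^{d-i-1}$. We apply Lemma~\ref{lem:bil} to all such pairs of children. The points with a given $i<d$ then form a set of measure $\lesssim6^{6i}\beta^{-6}NA^{d-i}\Ec(J)\lesssim6^{-i}N^2\beta^{-6}\Ec(J)$. It only remains to sum over $i$.
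\end{proof}

\section{Cauchy Estimates on the Heisenberg Group}\label{sec:4}

Let $\Hh=\C\times\R$ be the Siegel CR manifold with $\Phi(\zeta,\zeta')=\zeta\overline{\zeta'}$, and let $Z=Z_1$. Set $\Gamma_p(k)=k^{\sigma(p)}$ for $p\ne6$, and $\Gamma_6(k)=\log(1+k)$.

\begin{prop}\label{prop:H}
For every $k\ge1$ and $r>0$ there is a bounded measure $\mu$ on $\Hh$ such that the operator $T\phi(g)=\int\phi(gg')\,d\mu(g')$ has the following properties:
\begin{enumerate}
\item $Z^kf_{r^2}=k!\,r^{-k}Tf_0$ for every $\kappa>0$ and every $f\in\Bc^\infty_{[0,\kappa]}(\Hh)$;
\item $\|T\phi\|_p\le C_pk^{-1/4}\Gamma_p(k)\|\phi\|_p$ for every $p\in[1,\infty]$;
\item $\|T\phi\|_{L^{6,\infty}}\le Ck^{-1/4}\|\phi\|_2^{1/3}\|\phi\|_\infty^{2/3}$.
\end{enumerate}
\end{prop}

For $R\ge1$ and a Schwartz function $\Omega(\zeta,s)$ which is radial in $\zeta$, define
\begin{align*}
A_R\phi(g)&=\frac1{2\pi}\int_0^{2\pi}\phi(g(Re^{i\theta},0))e^{-ik\theta}\,d\theta,\\
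S\phi(g)&=\int_{\C\times\R}\phi(g(\zeta,Rs))e^{-iRs/4}\Omega(\zeta,s)\,d\zeta\,ds .
\end{align*}

\begin{lem}\label{lem:AS}
There is $\eps_0>0$ such that, if $|kR^{-2}-\frac12|\le\eps_0$, then
\[
\|A_RS\phi\|_2\lesssim R^{-1/2}\|\phi\|_2,\qquad
\|A_RS\phi\|_{L^{6,\infty}}\lesssim R^{-1/2}\|\phi\|_2^{1/3}\|\phi\|_\infty^{2/3},
\]
uniformly for $\Omega$ in a bounded subset of the Schwartz space.
\end{lem}

\begin{proof}
By density and homogeneity, we may assume that $\phi\in L^2$ and $\|\phi\|_\infty=1$.

\textsc{Step I.} Use coordinates $(x+iy,s)$ on $\Hh$, and consider the left-invariant operators $\partial_y-2x\partial_s$ and $R(4\partial_s-i)$. Applying them to $S\phi$ amounts to replacing $\Omega$ with $(ix/2-\partial_y-2xR^{-1}\partial_s)\Omega$ and $-4\partial_s\Omega$, respectively. Define $U$ by
\[
S\phi(x+iy,s)=e^{i\tau}U(x,y,\tau/R),\qquad\tau=s/4+xy/2 .
\]
The two operators act on $U$ as $\partial_2$ and $\partial_3$. Hence, for all $a,a'$,
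\begin{equation}\label{eq:U}
\|\partial_2^a\partial_3^{a'}U\|_\infty\lesssim1,\qquad
\|\partial_2^a\partial_3^{a'}U\|_2^2\lesssim R^{-1}\|\phi\|_2^2 .
\end{equation}

\textsc{Step II.} The rotations in $\zeta$ are automorphisms of $\Hh$ which commute with $S$. By a partition of unity, it then suffices to consider the operator $A'$ obtained by inserting in $A_R$ a fixed smooth cut-off supported in $[\pi/6,5\pi/6]$. Introduce the variables
\[
q=\cos\theta,\qquad\nu=x+Rq,\qquad t=(s/4-xy/2)/R,
\]
and the functions
\[
\psi_1(q)=\sqrt{1-q^2},\qquad\psi_2(q)=q\psi_1(q)/2,\qquad\psi_0(q)=\psi_2(q)-kR^{-2}\arccos q .
\]
At the point $(x+iy,s)(Re^{i\theta},0)$, the value of $\tau$ is $Rt+\nu y+R^2\psi_2(q)$. Therefore,
\begin{equation}\label{eq:repr}
A'S\phi(x+iy,s)=\frac{e^{iRt}}R\int_\R u^\nu(x,y,t)\,d\nu,
\end{equation}
where, with $q=(\nu-x)/R$ and a fixed smooth $\chi$ supported in $\{|q|\le\sqrt3/2\}$,
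\[
u^\nu=\chi(q)\,e^{i(\nu y+R^2\psi_0(q))}\,U\big(\nu,\ y+R\psi_1(q),\ t+\nu y/R+R\psi_2(q)\big).
\]
We have $\psi_0'=\psi_1+(kR^{-2}-\frac12)/\psi_1$ and $\psi_1''\le-1$. Thus $\psi_0'''\le-\frac12$ for $|q|\le\frac9{10}$, if $\eps_0$ is small. We modify $\psi_0,\psi_1,\psi_2$ for $|q|>\sqrt3/2$ so that they are smooth on $\R$, with derivatives bounded on compact sets uniformly in $k$ and $R$, and $\psi_0'''\le-\frac12$ everywhere. This does not change $u^\nu$.

\textsc{Step III.} Take $N=R$ in Section~\ref{sec:3}, fix $\nu_0\in\R$, and set
\[
u_j(x,y,t)=e^{-i\nu_0y}u^{\nu_0+j}(x+\nu_0,\ y,\ t-\nu_0y/R)\qquad(j\in J).
\]
Explicitly, with $q=(j-x)/R$,
\[
u_j=\chi(q)\,e^{i(jy+R^2\psi_0(q))}\,U\big(\nu_0+j,\ y+R\psi_1(q),\ t+jy/R+R\psi_2(q)\big),
\]
which is supported in $\{|x|\le2R\}$. Choose
\[
\omega(X,Y)=-\psi_0'(Y-X),\quad b(X,Y)=\psi_1'(Y-X),\quad c(X,Y)=\psi_2'(Y-X)-Yb(X,Y).
\]
Then $\partial_2^2\omega\ge\frac12$. In the formula for $u_j$, the operator $D_{j,1}$ replaces $\chi$ with $-\chi'$, while $D_{j,2}$ and $D_{j,3}$ replace $U$ with $(\partial_2+jR^{-1}\partial_3)U$ and $\partial_3U$. By~\eqref{eq:U}, we get $[u_j]_{j,5}\lesssim1$ and $\|[u_j]_{j,5}\|_2^2\lesssim\mathfrak e(\nu_0+j)$, where
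\[
\mathfrak e(\nu)=R\sum_{a+a'\le5}\|\partial_2^a\partial_3^{a'}U(\nu,\,\cdot\,)\|_{L^2(\R^2)}^2,\qquad\int_\R\mathfrak e(\nu)\,d\nu\lesssim\|\phi\|_2^2 .
\]

For $\vartheta\in[0,1)$, partition $\vartheta+\Z$ into translates $\nu_0+J$. The corresponding sums of the $u^\nu$ are supported in the slabs $\{|x-\nu_0|\le2R\}$, which have bounded overlap. Hence~\eqref{eq:L2} and Proposition~\ref{prop:level} give
\[
\Big\|\sum_{\nu\in\vartheta+\Z}u^\nu\Big\|_{L^2(\R^3)}^2+R^{-2}\Big\|\sum_{\nu\in\vartheta+\Z}u^\nu\Big\|_{L^{6,\infty}(\R^3)}^6\lesssim\sum_{\nu\in\vartheta+\Z}\mathfrak e(\nu).
\]
We integrate in $\vartheta$ by means of Minkowski's and H\"older's inequalities, using the fact that $L^{6,\infty}$ is normable. Since the measure on $\Hh$ is $4R\,dx\,dy\,dt$, formula~\eqref{eq:repr} yields the factors $R^{-1+1/2}$ and $R^{-1+1/6+1/3}$, respectively. Both equal $R^{-1/2}$.
\end{proof}

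\begin{proof}[Proof of Proposition~\ref{prop:H}]
The statement is invariant under the dilations $(\zeta,z)\mapsto(\rho\zeta,\rho^2z)$, so that we may assume that $r^2=2k$. For bounded $k$ we may take $T=A_r$, by Lemma~\ref{lem:cauchy}. Let then $k$ be large.

\textsc{Step I.} Take $f\in\Bc^\infty_{[0,\kappa]}(\Hh)$, and let $D=-i\partial_z$. On horizontal lines, $f(\zeta,\,\cdot\,)$ is bounded and has spectrum in $[0,\kappa]$. Hence, for every smooth function $\mathfrak m$ on $\R$, convolution with a Schwartz function defines $\mathfrak m(D)f\in\Bc^\infty_{[0,\kappa]}(\Hh)$, and $(e^{-hD}f)_0=f_h$.

Choose smooth functions $\chi_\pm$ with $\chi_++\chi_-=1$ and $\chi_\pm(\xi)=0$ for $\pm\xi\le-1$. Choose also a radial $\psi\in C_c^\infty(\C)$, supported in the unit disc and with integral $1$. Set
\[
f^\pm=\chi_\pm\big(\sqrt k(D-\tfrac14)\big)f,\qquad R_\pm^2=2k\mp\sqrt k .
\]
Lemma~\ref{lem:cauchy}, for the orders $k$ and $0$, gives
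\[
Z^kf^\pm_{2k}=k!\,R_\pm^{-k}A_{R_\pm}f^\pm_{\pm\sqrt k},\qquad
f^\pm_{\pm\sqrt k}(g)=\int_\C\psi(\zeta)f^\pm_{\pm\sqrt k-|\zeta|^2}(g(\zeta,0))\,d\zeta .
\]
Write $\xi=\sqrt k(\lambda-\frac14)$. As a function of $\xi$, the multiplier which takes $f_0$ to $\psi(\zeta)f^\pm_{\pm\sqrt k-|\zeta|^2}$ is $e^{\mp\sqrt k/4}\mathfrak m_\pm(\zeta,\xi)$, where
\[
\mathfrak m_\pm(\zeta,\xi)=\psi(\zeta)e^{|\zeta|^2/4}\chi_\pm(\xi)e^{\mp\xi+|\zeta|^2\xi/\sqrt k}.
\]
These functions are bounded in the Schwartz space for $k\ge4$. So are the functions $\Omega_\pm$ defined by $\int\Omega_\pm(\zeta,s)e^{is\xi R_\pm/\sqrt k}\,ds=\mathfrak m_\pm(\zeta,\xi)$. If $S_\pm$ is the operator associated with $R_\pm$ and $\Omega_\pm$, then $f^\pm_{\pm\sqrt k}=e^{\mp\sqrt k/4}S_\pm f_0$. Thus (1) holds with
\[
T=\sum_\pm c_\pm A_{R_\pm}S_\pm,\qquad c_\pm=\Big(1\mp\frac1{2\sqrt k}\Big)^{-k/2}e^{\mp\sqrt k/4}.
\]
Since $c_\pm\to e^{1/16}$, the total variation of $\mu$ is bounded. This proves (2) for $p=1,\infty$. Lemma~\ref{lem:AS} proves (3), as well as (2) for $p=2$.

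\textsc{Step II.} For $p\in(1,2)$, (2) follows from the Riesz--Thorin theorem. Take $p\in(2,\infty)$. Let $\phi,\phi'$ be bounded by $1$ and supported in sets of measure at most $2^i$ and $2^{i'}$. The $L^2$, $L^{6,\infty}$, and $L^\infty$ estimates give
\[
\Big|\int T\phi\cdot\phi'\Big|\lesssim2^{i/p+i'/p'}\epsilon_{i-i'},\qquad
\epsilon_d=2^{-d/p}\min\big(k^{-1/4}2^{d/2},\ k^{-1/4}2^{d/6},\ 1\big).
\]
By means of its decreasing rearrangement, every $\phi\in L^p$ may be written as $\sum_{i\in\Z}t_i\phi_i$, with $\phi_i$ as above and $\sum_i2^i|t_i|^p\lesssim\|\phi\|_p^p$. The same holds in $L^{p'}$. Young's inequality on $\Z$ then shows that $\|T\|_{L^p\to L^p}\le C_p\sum_d\epsilon_d$. The three terms of the minimum are attained for $d\le0$, $1\le2^d\le k^{3/2}$, and $2^d\ge k^{3/2}$, respectively. Hence the sum is $O(k^{-1/4})$ for $p<6$, $O(k^{-1/4}\log k)$ for $p=6$, and $O(k^{-3/(2p)})$ for $p>6$.
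\end{proof}

\section{The Plancherel--P\'olya--Bernstein Inequality and its Consequences}\label{sec:5}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{teo:1} and~\ref{teo:2}]
\textsc{Step I.} Take $p\ge1$. The map $\iota(\zeta,s)=(\zeta v,s\Phi(v))$ identifies $\Hh$ with a closed subgroup of $\Nc$. Let $\mu$ be as in Proposition~\ref{prop:H}, and set $T_v\phi(g)=\int\phi(g\iota(g'))\,d\mu(g')$. By Fubini's theorem on the left cosets of $\iota(\Hh)$, the estimates (2) and (3) of that proposition hold for $T_v$ on $\Nc$, with the same constants.

Take $f\in\Bc^p_K(\Nc)\subseteq\Bc^\infty_K(\Nc)$ and $g\in\Nc$. By~\eqref{eq:PP}, the function
\[
(\zeta,z)\mapsto f\big(g\cdot(\zeta v,(z-ir^2)\Phi(v)+ih)\big)
\]
belongs to $\Bc^\infty_{[0,\kappa]}(\Hh)$, with $\kappa=\max_Ka_v/2$. Evaluating Proposition~\ref{prop:H}(1) at the origin, we find that
\begin{equation}\label{eq:Tv}
Z_v^kf_h=k!\,r^{-k}\,T_vf_{h-r^2\Phi(v)} .
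\end{equation}
Then~\eqref{eq:PP} gives $B_p\le C_pk^{-1/4}\Gamma_p(k)\Psi(r)$, together with the corresponding $L^{6,\infty}$ estimate. Choosing $r=r_0$ and using Lemma~\ref{lem:radius}, we obtain the upper bounds in (1) and (2) of Theorem~\ref{teo:1}.

Lemma~\ref{lem:cauchy} and~\eqref{eq:PP} give $B_\infty\le\Psi(r_0)$ directly. For $p=2$, Step I of the proof of~\cite[Proposition 4.1]{CP} shows that $Z_v^k$ multiplies the norm of the component of central frequency $\lambda$ in Plancherel's formula by $\sqrt{k!\,a_v(\lambda)^k}$. Passing from $f_0$ to $f_h$ multiplies it by $e^{-\la\lambda,h\ra}$. Hence $B_2\le M$.

\textsc{Step II.} Take $p<1$. The set $\Sigma=\{z\in\C/2\pi i\Z\colon\Psi(e^{\Re z})\le e\min\Psi\}$ is a strip of width $\delta\lesssim1$. For $g\in\Nc$, consider the holomorphic function
\[
\phi_g(z)=k!\,e^{-kz}f(g\cdot(e^zv,ih)).
\]
By Lemma~\ref{lem:cauchy}, $Z_v^kf_h(g)$ is the mean of $\phi_g$ on the middle line of $\Sigma$. Divide this line into segments $I$ of length comparable to $\delta$. Since $p<1$ and $|\phi_g|^p$ is subharmonic,
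\[
|Z_v^kf_h(g)|^p\lesssim\delta^p\sum_I\sup_I|\phi_g|^p\lesssim\delta^{p-2}\int_\Sigma|\phi_g|^p .
\]
By~\eqref{eq:disc} and~\eqref{eq:PP}, $\int_\Nc|\phi_g(z)|^p\,dg\le\Psi(e^{\Re z})^p\|f_0\|_p^p$. Therefore $B_p\le C_p\delta^{1-1/p}\min\Psi$. By Lemma~\ref{lem:radius}, this is the upper bound in Theorem~\ref{teo:2} and, for $h=0$, the one in Theorem~\ref{teo:1}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:1}]
(1) By~\eqref{eq:Bern}, we may assume that $l=0$. The $Z_v$ commute, so that $(v_1,\dots,v_k)\mapsto Z_{v_1}\cdots Z_{v_k}f_h$ is a symmetric multilinear map into $L^p(\Nc)$. By Banach's theorem~\cite{Ban}, the norm of a symmetric multilinear form on a hilbertian space equals the supremum of its modulus on the tuples $(v,\dots,v)$ with $|v|=1$. By duality, the same holds for maps into a Banach space. It now suffices to apply Theorem~\ref{teo:1}, since $M\le\sqrt{k!}\,|v|_K^ke^{H_K(h)}$.

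(2) The subgroups $\iota(\Hh)$ associated with different $v_i$ commute, so that $T_{v_i}$ commutes with $Z_{v_j}$ for $i\ne j$. Iterating~\eqref{eq:Tv}, we get
\[
Z_{v_1}^{k_1}\cdots Z_{v_d}^{k_d}f_h=\Big(\prod_ik_i!\,r_i^{-k_i}T_{v_i}\Big)f_{h'},\qquad h'=h-\sum_ir_i^2\Phi(v_i).
\]
Let $\lambda_0$ realize the maximum in the statement, and take $r_i^2=k_i/a_{v_i}(\lambda_0)$. As in Lemma~\ref{lem:radius}, $H_K(h')=\sum_ik_i/2-\la\lambda_0,h\ra$. We conclude by~\eqref{eq:PP}, Proposition~\ref{prop:H}(2), and Stirling's formula.
\end{proof}

\section{Sharpness of the Constants}\label{sec:6}

\subsection{Reduction to the Fock Space}
For an entire function $\phi$ on $\C$, set
\[
\mathcal V_k\phi(w)=\frac{e^{-|w|^2/2}}{\sqrt{k!}}(\partial_w-\overline w)^k\phi(w).
\]
Let $b_p$ be the supremum of $\|\mathcal V_k\phi\|_p/\|\mathcal V_0\phi\|_p$ over the non-zero polynomials $\phi$. For $p<\infty$, the polynomials are dense in the Fock space $\{\phi\colon\mathcal V_0\phi\in L^p\}$ (cf.~\cite[Chapter 2]{Zhu}). By Fatou's lemma, $\|\mathcal V_k\phi\|_p\le b_p\|\mathcal V_0\phi\|_p$ on this whole space.

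\begin{lem}\label{lem:transf}
$B_p\ge b_pM$ for every $p\in(0,\infty]$ and every $h\in F$.
\end{lem}

\begin{proof}
Take $\lambda$ in the interior of $K$, hence in $\Lambda_+$. Set $a=a_v(\lambda)$ and $w(\zeta)=2a^{-1/2}\la\lambda,\Phi(\zeta,v)\ra$. Writing $\zeta=a^{-1/2}wv+\zeta'$, we have $w(\zeta')=0$ and $\la\lambda,\Phi(\zeta)\ra=|w|^2/2+\la\lambda,\Phi(\zeta')\ra$. Given a polynomial $\phi$, define $u(\zeta,z)=\phi(w(\zeta))e^{i\la\lambda,z\ra}$. The field $Z_v$ acts on the polynomial factor of $u_h$ as $a^{1/2}(\partial_w-\overline w)$, so that
\begin{equation}\label{eq:model}
|u_0|=|\mathcal V_0\phi(w)|e^{-\la\lambda,\Phi(\zeta')\ra},\qquad
|Z_v^ku_h|=M_\lambda|\mathcal V_k\phi(w)|e^{-\la\lambda,\Phi(\zeta')\ra}.
\end{equation}
Since $u\in\Bc^\infty_K(\Nc)$, this gives $B_\infty\ge b_\infty M_\lambda$.

For $p<\infty$, let $\eta\ne0$ be an entire function on $F_\C$ whose Fourier transform on $F$ is smooth and supported in the unit ball. Then $|\eta(x+iy)|\le C_d(1+|x|)^{-d}e^{|y|}$ for every $d$. Hence $f^\eps(\zeta,z)=u(\zeta,z)\eta(\eps z)$ belongs to $\Bc^p_K(\Nc)$ for small $\eps$. After the substitution $x\mapsto x/\eps$, the functions $|f^\eps_0|$ and $|Z_v^kf^\eps_h|$ converge pointwise to $|\eta(x)|$ times those in~\eqref{eq:model}. Dominated convergence for the former and Fatou's lemma for the latter give $B_p\ge b_pM_\lambda$. Finally, take the supremum over $\lambda$.
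\end{proof}

The first two test functions below also appear in~\cite{KR}. We denote by $L_k(s)=\sum_j\binom kj(-s)^j/j!$ the Laguerre polynomial.

\begin{lem}\label{lem:fock}
We have $b_p\ge C_p^{-1}k^{\sigma(p)}$, $b_2\ge1$, $b_\infty\ge\sqrt{k!(e/k)^k}$, and $b_p>1$ for $p\ne2$.
\end{lem}

\begin{proof}
\textsc{Step I.} Set $e_k(w)=w^k/\sqrt{k!}$. Then
\[
|\mathcal V_k1|=|\mathcal V_0e_k|=\frac{|w|^ke^{-|w|^2/2}}{\sqrt{k!}},\qquad\mathcal V_ke_k=L_k(|w|^2)e^{-|w|^2/2}.
\]
The first function has the same $L^2$ norm as $\mathcal V_01$, and its maximum is $(k!(e/k)^k)^{-1/2}$. By Stirling's formula, its $L^p$ norm is comparable to $k^{1/(2p)-1/4}$. The second function equals $1$ at the origin, and is at least $\frac12$ for $|w|^2\le1/(4k)$, since $|L_k(s)-1|\le e^{ks}-1$. This proves the assertions for $p=2,\infty$, and shows that
\[
b_p\gtrsim\max\big(k^{1/(2p)-1/4},\,k^{1/4-3/(2p)}\big).
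\]
It only remains to prove that $b_p>1$ for finite $p\neq2$.

\textsc{Step II.} Observe that $(\partial_w-\overline w)^k\phi(w)$ is the $k$-th derivative at $0$ of $\zeta\mapsto\phi(w+\zeta)e^{-\zeta\overline w}$. This gives the well-known identity
\[
|\mathcal V_k\phi(w)|^2=\frac1{k!}\,\partial_\zeta^k\partial_{\overline\zeta}^k\Big[e^{|\zeta|^2}|\mathcal V_0\phi(w+\zeta)|^2\Big]_{\zeta=0}=L_k(-\Delta/4)|\mathcal V_0\phi|^2(w).
\]
Let $X_j$ be independent standard complex Gaussian variables, and set $X(w)=\sum_jX_je_j(w)$. For $a>0$ and $q\in(0,1)$, consider
\[
\phi(w)=X(qw)+e^{iaqw-a^2/2}X(qw+ia),
\]
and let $\varrho_k(w)$ be the variance of the Gaussian variable $\mathcal V_k\phi(w)$. With $\eps^2=1-q^2$ and $s_k=e^{-a^2/2}L_k(a^2)$, we find
\begin{align*}
\varrho_0(w)&=2e^{-\eps^2|w|^2}\big[1+s_0\cos(2aq\Re w)\big],\\
\varrho_k(w)&=L_k(-\Delta/4)\varrho_0(w)=2e^{-\eps^2|w|^2}\big[1+s_k\cos(2aq\Re w)+O_{a,k}(\eps(1+\eps|w|)^{2k})\big].
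\end{align*}
In particular, $|s_k|\le1$. As $q\to1$,
\[
b_p^p\ge\frac{\mathbb E\|\mathcal V_k\phi\|_p^p}{\mathbb E\|\mathcal V_0\phi\|_p^p}=\frac{\int\varrho_k^{p/2}}{\int\varrho_0^{p/2}}\longrightarrow\frac{I(s_k)}{I(s_0)},\qquad I(s)=\int_0^{2\pi}(1+s\cos\theta)^{p/2}\,d\theta .
\]
The function $I$ is even on $[-1,1]$. It is strictly convex for $p>2$ and strictly concave for $p<2$. In the first case take $a$ large, so that $|L_k(a^2)|>1$. In the second case take $a$ small, so that $|L_k(a^2)|<1$. In both cases $I(s_k)>I(s_0)$.
\end{proof}

Lemmas~\ref{lem:transf} and~\ref{lem:fock} complete the proof of Theorem~\ref{teo:1}. For the lower bound in Corollary~\ref{cor:1}(2), argue as in Lemma~\ref{lem:transf} with $\prod_i\phi_i(w_i(\zeta))$ in place of $\phi(w(\zeta))$. The coordinates $w_i$ associated with the $v_i$ are orthogonal for $\la\lambda,\Phi\ra$, so that the norms factorize.

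\subsection{The Case $p<1$}

\begin{proof}[Proof of the lower bound in Theorem~\ref{teo:2}]
If $\delta>1/(4\sqrt k)$, the assertion follows from Lemmas~\ref{lem:transf} and~\ref{lem:fock}. Assume then that $\delta\le1/(4\sqrt k)$. Implicit constants may now depend on $p$ and $n$.

For $s=\pm\delta$, the left-hand side of~\eqref{eq:Psi} is at least $1$, while the first term on the right is at most $\frac12$. Since $|e^{\pm2\delta}-1|\le3\delta$, there are $\lambda_\pm\in K$ with $\pm3\delta\alpha(\lambda_\pm)\ge\frac12+\gamma(\lambda_\pm)$. Move $\lambda_\pm$ towards $\lambda_0$ until $\pm\delta\alpha(\lambda_\pm)=\frac16$, and then perturb them slightly. We may thus assume that they are interior points of $K$, and that
\[
\tfrac17\le\pm\delta\alpha(\lambda_\pm)\le\tfrac15,\qquad0\le\gamma(\lambda_\pm)\le1 .
\]
Write $\lambda_\pm=\lambda_*\pm\lambda'$ and $\lambda(s)=\lambda_*+s\lambda'$. The affine function $\alpha(\lambda(s))$ has slope comparable to $1/\delta$ and vanishes at a point of $[-\frac16,\frac16]$. In addition,
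\[
M_\lambda=M\big(1+2\alpha(\lambda)/k\big)^{k/2}e^{-\alpha(\lambda)-\gamma(\lambda)} .
\]
The function $(1+2\alpha/k)^{k/2}e^{-\alpha}$ is bounded below for $|\alpha|\le\sqrt k/4$, and its integral over $\alpha>-k/2$ is $O(\sqrt k)$. Hence
\begin{equation}\label{eq:Mint}
\int_{-1}^1M_{\lambda(s)}\,ds\lesssim M\delta\sqrt k,\qquad\int_{-1/3}^{1/3}M_{\lambda(s)}^2\,ds\gtrsim M^2\delta\sqrt k .
\end{equation}

Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ on $[-\frac13,\frac13]$, and set $u(\zeta,z)=\int\chi(s)e^{i\la\lambda(s),z\ra}\,ds$. The moduli of $u_0$ and $Z_v^ku_h$ depend only on $(\zeta,\la\lambda',x\ra)\in E\times\R$. We compute their norms on this space, giving $E$ the Lebesgue measure of the scalar product $\la\lambda_*,\Phi\ra$. Cutting off the remaining $m-1$ coordinates of $z$ as in Lemma~\ref{lem:transf}, we get $\|Z_v^ku_h\|_p\le B_p\|u_0\|_p$.

Since $\lambda_\pm\in\Lambda_+$, we have $|\la\lambda',\Phi(\zeta)\ra|\le\la\lambda_*,\Phi(\zeta)\ra$. Consequently, for every $d$,
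\[
|u_0(\zeta,x)|\le C_d\,e^{-\la\lambda_*,\Phi(\zeta)\ra/2}(1+|\la\lambda',x\ra|)^{-d},
\]
so that $\|u_0\|_p\lesssim1$. Next, use~\eqref{eq:model} with $\phi=1$, together with~\eqref{eq:Mint}. The triangle inequality and Plancherel's formula on $\R$ give, respectively,
\[
\|Z_v^ku_h\|_\infty\lesssim k^{-1/4}M\delta\sqrt k,\qquad\|Z_v^ku_h\|_2^2\gtrsim M^2\delta\sqrt k .
\]
Therefore
\[
\|Z_v^ku_h\|_p^p\ge\|Z_v^ku_h\|_2^2\,\|Z_v^ku_h\|_\infty^{p-2}\gtrsim\delta^{p-1}k^{p/4}M^p .\qedhere
\]
\end{proof}

\end{document}
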